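# A short elementary proof that subalgebra membership is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kayser proved that membership in a finitely generated subalgebra of a polynomial ring is EXPSPACE-complete, and PSPACE-complete for homogeneous generators. We give a short proof that uses no Gröbner bases and assumes no theorem on the complexity of polynomial ideals. The upper bounds reduce to Cramer's rule, Noether normalization and matrix rank. Both lower bounds come from one simulation of counter machines. A five-rule substitution takes the place of the Mayr–Meyer construction.

## 1. Introduction

Let $K$ be a field and $K[x]=K[x_1,\dots,x_n]$. Given $f_1,\dots,f_s,g\in K[x]$, the problem $\mathrm{AlgMem}_K$ asks whether $g$ lies in $A=K[f_1,\dots,f_s]$. A polynomial $p$ with $g=p(f_1,\dots,f_s)$ is a *certificate*. In $\mathrm{AlgMem}_K(\mathrm{Homog})$ the $f_i$ are homogeneous and $g$ is arbitrary.

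**Theorem** (Kayser [Kay, Theorem 1.1]). *Over a well-endowed field $K$, the problem $\mathrm{AlgMem}_K$ is EXPSPACE-complete and $\mathrm{AlgMem}_K(\mathrm{Homog})$ is PSPACE-complete, under logspace many-one reductions.*

Being well-endowed [BCP] is an efficiency condition on arithmetic, satisfied by number fields and finite fields. Polynomials are given as lists of their nonzero terms, with unary or binary exponents. Dense encoding is treated in Section 4.

### The known proof

The only earlier proof I know is Kayser's. It reduces each of the four assertions to substantial results about ideals.

| Assertion | Results invoked in [Kay] | Argument here |
|---|---|---|
| In EXPSPACE | The Shannon–Sweedler criterion [SS] and the Kühnle–Mayr normal form algorithm [KM], which rests on the degree bounds of Dubé [Dub] and Hermann [Her] | Hermann's lemma, proved below and applied twice |
| In PSPACE | A variant of that algorithm, and the degree bound for complete intersections [DFGS] | Comparing coefficients |
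| PSPACE-hard | Mayr's theorem on homogeneous ideals [May97] | Three rewriting rules |
| EXPSPACE-hard | The Mayr–Meyer theorem [MM] | The same rules and one substitution |

### What is new

The theorem is Kayser's. The contribution is a proof that assumes none of the results in the middle column. It has two new ingredients.

1. **A direct degree bound for certificates** (Proposition 2). It removes the need for monomial orders, normal forms and Gröbner degree bounds. It is also a bound of Hermann's type, as anticipated in [Kay, Remark 3.5].
2. **A square-root lemma** (Lemma 5). It lowers exponents in a rewriting system from $e^2$ to $e$ without changing which words are equivalent. Mayr and Meyer build a tower of counting gadgets and analyse derivations through it; see [BS, Yap] for refinements. Here only one substitution needs checking, and an explicit map does this.

Several ideas are borrowed. Lemma 1 and its proof are Hermann's; see also [Asc]. The dimension count in Proposition 2 is the usual one behind Perron-type bounds. Tag variables are used as in [SS], and implicitly given matrices as in [May89]. Lemma 3 combines the binomial encoding of [MM] with Kayser's extra variable. Complementary counters, squaring by nested loops, and shared subroutines go back to Lipton [Lip] and to [MM].

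### What is assumed

Beyond basic algebra, we use the textbook simulation of Turing machines by counter machines, recalled in Section 3.2, and two standard facts.

* **Noether normalization** [AM, Ch. 5, Ex. 16]. If $K$ is infinite, there are algebraically independent $K$-linear combinations $y_1,\dots,y_r$ of the $f_i$ such that $A$ is integral over $K[y]$.
* **Rank in small space** [Mul, BCP, Bor]. Over a well-endowed field, the rank of a matrix whose encoding has length $S$ can be computed in space $(\log S)^{O(1)}$.

The second fact also underlies [KM]. It is our only use of the hypothesis on $K$.

## 2. Upper bounds

### 2.1 Linear equations over a polynomial ring

**Lemma 1** (Hermann). *Let $F$ be an infinite field and $B\ge2$ an integer. Consider a finite linear system over $F[z_1,\dots,z_k]$ with at most $B$ unknowns, whose coefficients and right-hand sides have degree at most $B$. If it has a solution, it has one of degree at most $B^{4^k}-B$.*

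*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $\rho\le B$ be the rank; we may assume $\rho>0$. By Cramer's rule, after renumbering the unknowns, the system is equivalent to

$$\Delta u_i+\sum_{j>\rho}a_{ij}u_j=b_i\qquad(1\le i\le\rho),$$

where $\Delta\neq0$ and $\Delta,a_{ij},b_i$ have degree at most $B^2$. After a linear change of variables and a scaling, $\Delta$ is monic in $z_k$.

Take a solution. For $j>\rho$, replace $u_j$ by its remainder $u_j-q_j\Delta$ on division by $\Delta$. For $i\le\rho$, add $\sum_j a_{ij}q_j$ to $u_i$. The result is again a solution. The $u_j$ with $j>\rho$ now have $z_k$-degree less than that of $\Delta$, so the equations show that every unknown has $z_k$-degree at most $B^2$.

Comparing coefficients of the powers of $z_k$ therefore gives a solvable system over $F[z_1,\dots,z_{k-1}]$. It has at most $B(B^2+1)\le B^4$ unknowns and degrees at most $B^4$. By induction, the original system has a solution of degree at most

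$$B^2+(B^4)^{4^{k-1}}-B^4\le B^{4^k}-B.\qquad\blacksquare$$

### 2.2 The degree of a certificate

**Proposition 2.** *Let $K$ be any field, let $n,s\ge1$, and let $f_1,\dots,f_s,g$ have degree at most $d$, where $d\geq2$. If $g\in A$, then $g$ has a certificate of degree at most*

$$D=(s\,d^{\,n+1})^{n\,16^n}.$$

*If the $f_i$ are homogeneous, one can take $D=d$.*

*Proof.* In the homogeneous case, discard the constant generators. Each product $f^\alpha=\prod f_i^{\alpha_i}$ is then homogeneous of degree at least $|\alpha|$. Deleting from a certificate all terms with $\deg f^\alpha>d$ leaves a certificate.

In the general case we may assume that $K$ is infinite. Indeed, the certificates of degree at most $D$ are the solutions of a linear system over $K$, whose solvability is unaffected by field extension. Put

$$B=sd^{n+1},\qquad C=B^{4^n},\qquad M=C^n,\qquad\text{so that }D=M^{4^n}.$$

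There are at most $M$ monomials in $x$ of degree less than $C$.

*Step 1: make the problem linear.* Take a Noether normalization $y_1,\dots,y_r$. By Gauss's lemma, the minimal polynomial of $f_i$ over $K(y)$ has coefficients in $K[y]$. We claim that its degree $e$ is at most $d^n$.

Extend $y$ by some of the variables $x_j$ to a transcendence basis $z_1,\dots,z_n$ of $K(x)$. The added variables remain algebraically independent over $K(y,f_i)$. Hence the polynomials $f_i^jz^\gamma$ with $0\le j<e$ and $|\gamma|\le k$ are linearly independent over $K$. They have degree at most $d(k+e)$, so

$$e\binom{k+n}{n}\le\binom{d(k+e)+n}{n}.$$

Letting $k\to\infty$ proves the claim.

Thus $A$ is spanned over $K[y]$ by the products $f^\alpha$ with all $\alpha_i<d^n$. These have degree at most $B<C$, so a maximal $K$-linearly independent subfamily $v_1,\dots,v_m$ has $m\le M$. Since $g\in A$, we can solve

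$$g=\sum_{j=1}^m c_j(y)\,v_j\qquad\text{with }c_j\in K[t_1,\dots,t_r].\tag{1}$$

*Step 2: rewrite (1) as membership in a vector space.* Let $L=K(t)$. For any $c_1,\dots,c_m\in K[t]$, put $G=g-\sum_j c_j(t)v_j\in L[x]$. Then

$$(1)\text{ holds}\iff G\in\langle t_1-y_1,\dots,t_r-y_r\rangle\subseteq L[x].$$

The forward direction holds because $t_i\equiv y_i$ modulo this ideal. For the converse, multiply a representation of $G$ by a common denominator $q(t)\ne0$ and substitute $t=y$. Algebraic independence gives $q(y)\ne0$, and (1) follows.

Now $G$ has $x$-degree at most $B$, and $r\le n\le B$. By Lemma 1 with $F=L$, if $G$ lies in the ideal, it has a representation with cofactors of $x$-degree at most $C-B$. Since $d<B$, we conclude that (1) holds if and only if $G\in U$, where $U$ is the $L$-span of those products $x^\beta(t_i-y_i)$ that have $x$-degree less than $C$.

*Step 3: take minors.* Choose a basis $w_1,\dots,w_\rho$ of $U$ among these products, so $\rho\le M$. Write polynomials in $x$ as columns of coefficients. The entries of the $w_i$ have degree at most $1$ in $t$. We have $G\in U$ if and only if all minors of order $\rho+1$ of

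$$(\,w_1\mid\cdots\mid w_\rho\mid G\,)$$

vanish. Expanded along the last column, these conditions form a linear system over $K[t]$ in the unknowns $c_1,\dots,c_m$, with degrees at most $M$.

This system is equivalent to (1), so it is solvable. By Lemma 1 it has a solution with $\deg c_j\le M^{4^n}-M$. The $y_i$ are linear in the generators, and each $v_j$ is a product of at most $sd^n\le M$ generators. So (1) gives a certificate of degree at most $M^{4^n}=D$. $\blacksquare$

### 2.3 The algorithm

Let $N$ be the input length, so that $n,s\le N$ and we may take $d\le2^N$. With $D$ as in Proposition 2, consider the equation

$$g=p+\sum_{i=1}^s h_i\,(f_i-t_i)\tag{2}$$

in unknown polynomials $p\in K[t_1,\dots,t_s]$ and $h_i\in K[x,t]$ of degree at most $dD$.

It is solvable if and only if $g\in A$. Given a solution, substitute $t=f$. Conversely, take a certificate $p$ of degree at most $D$. In $p(f)-p(t)$, write each $f^\alpha-t^\alpha$ as a telescoping sum, changing one factor at a time. This gives the $h_i$.

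Comparing coefficients turns (2) into a linear system over $K$ with $(dD)^{O(N)}$ rows and columns. Each entry is $0$, $\pm1$ or an input coefficient, and can be read off from the monomials that index its row and column. We decide solvability by comparing the ranks of the matrix and the augmented matrix, recomputing each entry when it is needed. This takes space $(N\log(dD))^{O(1)}$.

In general $\log D=2^{O(N)}$, and in the homogeneous case $\log D\le N$. Hence $\mathrm{AlgMem}_K$ is in EXPSPACE and $\mathrm{AlgMem}_K(\mathrm{Homog})$ is in PSPACE.

## 3. Lower bounds

In this section $K$ is any field.

### 3.1 Rewriting systems

Let $X$ be a finite set of commuting variables, some of which are called *states*. A monomial is a *word* if it has degree exactly one in the states, and *plain* if it contains no state.

A *system* is a finite set of rules $m\leftrightarrow m'$ between words. A *step* replaces $mv$ by $m'v$ or conversely, where $m\leftrightarrow m'$ is a rule and $v$ is plain. Words are *equivalent*, written $w\sim w'$, if a sequence of steps joins them.

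**Lemma 3.** *Let $z$ be a new variable. For words $w,w'$, we have $w\sim w'$ if and only if $z(w-w')$ lies in the algebra generated by $X$ and the binomials $z(m-m')$, one for each rule.*

*Proof.* If $w\sim w'$, then $z(w-w')$ is a telescoping sum of terms $\pm v\cdot z(m-m')$.

Conversely, express $z(w-w')$ in the generators and keep the part of degree one in $z$ and degree one in the states. This writes $w-w'$ as a linear combination of differences $mv-m'v$ with $v$ plain. The linear functional that sums the coefficients of all words equivalent to $w$ vanishes on these differences. So it vanishes on $w-w'$, which forces $w'\sim w$. $\blacksquare$

### 3.2 Counter machines and PSPACE-hardness

A *counter machine* has counters $c_1,\dots,c_k\in\mathbb N$ and finitely many states, including an initial state $p_0$ and a final state $p_*$. The final state has no instruction. Every other state $p$ has exactly one, of one of two kinds:

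* increment $c_i$ and go to $q$;
* if $c_i>0$, decrement $c_i$ and go to $q$, and otherwise go to $q'$.

The machine *accepts* if its run from $(p_0,0,\dots,0)$ reaches $(p_*,0,\dots,0)$. It is *$E$-bounded* if no counter exceeds $E$ during that run.

Fix a language in PSPACE or EXPSPACE. From an input string one can compute, in logarithmic space, a counter machine that accepts exactly when the string is in the language. The machine loads the string, simulates a deterministic one-tape Turing machine, and clears its counters before accepting. The standard simulations give the following bounds.

* **For PSPACE, the machine is $1$-bounded.** Use one counter for each bit of the tape, and keep the head position in the state.
* **For EXPSPACE, it has three counters and is $2^{2^\ell}$-bounded**, with $\ell$ polynomial in the input length [FMR]. Two counters hold the two halves of the tape as integers in a fixed base. The third is used to multiply and divide by that base.

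Given an $E$-bounded machine, take its states as state variables, and add plain variables $x_i,\bar x_i$. Encode a configuration with $0\le c_i\le E$ as the word $p\prod_i x_i^{c_i}\bar x_i^{E-c_i}$. Encode increments, decrements and zero tests, respectively, by the rules

$$p\,\bar x_i\leftrightarrow q\,x_i,\qquad p\,x_i\leftrightarrow q\,\bar x_i,\qquad p\,\bar x_i^{E}\leftrightarrow q'\,\bar x_i^{E}.\tag{3}$$

Put $u=\bar x_1\cdots\bar x_k$.

**Lemma 4.** *The machine accepts if and only if $p_0u^E\sim p_*u^E$.*

*Proof.* Every rule preserves the total degree in each pair $x_i,\bar x_i$, so steps take configurations to configurations. The left-to-right steps are exactly the moves of the machine between configurations with all $c_i\le E$. Thus acceptance implies equivalence.

Each configuration has at most one successor, and $p_*u^E$ has none. Hence the property "left-to-right steps lead from this configuration to $p_*u^E$" is preserved by steps in both directions. This gives the converse. $\blacksquare$

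For $E=1$, both sides of every rule in (3) have degree two. The generators in Lemma 3 are then variables and homogeneous cubics. Therefore **$\mathrm{AlgMem}_K(\mathrm{Homog})$ is PSPACE-hard**.

### 3.3 Square roots and EXPSPACE-hardness

For $E=2^{2^\ell}$, the only obstacle is that $E$ is too large to write down. We remove it by taking $\ell$ square roots.

An *$e$-system* is a system whose rules are divided into *short* rules $m\leftrightarrow m'$ and *long* rules $m\leftrightarrow m'v^e$. Here $m,m'$ are words, $v$ is plain, and each of $m,m',v$ has degree at most $3$.

**Lemma 5.** *Take an $e^2$-system with long rules $m_i\leftrightarrow m_i'u_i^{e^2}$, $1\le i\le h$. Add new states $P,Q,W$ and new plain variables $a,b,r_1,\dots,r_h$. Keep the short rules, and replace the long rules by*

$$\begin{gathered}
m_i\leftrightarrow Pr_i,\qquad m_i'\leftrightarrow Qr_i,\qquad Wr_ia\leftrightarrow Wr_ib\,u_i^{e}\qquad(1\le i\le h),\\
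P\leftrightarrow Wa^e,\qquad Q\leftrightarrow Wb^e.
\end{gathered}\tag{4}$$

*The result is an $e$-system with $h+2$ long rules. Two words in the old variables are equivalent in the new system if and only if they are equivalent in the old one.*

The new rules run a loop $e$ times, producing $u_i^e$ each time. The variable $r_i$ records which rule is being simulated.

*Proof.* The first two kinds of rule in (4) are short, and the remaining $h+2$ rules are long. Each old long rule follows from them:

$$m_i\sim Pr_i\sim Wr_ia^e\sim Wr_ib^eu_i^{e^2}\sim Qr_iu_i^{e^2}\sim m_i'u_i^{e^2}.$$

For the converse, define a map $\pi$ that fixes every old word and sends

$$Pr_iv\mapsto m_iv,\qquad Qr_iv\mapsto m_i'v,\qquad Wr_ia^jb^{e-j}v\mapsto m_i'u_i^{ej}v,$$

where $v$ is any old plain monomial and $0\le j\le e$. Each word contains exactly one state, so the old short rules apply only to old words. The other steps with an endpoint in the domain of $\pi$ are exactly the following.

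| Step | Image under $\pi$ |
|---|---|
| $m_iv\leftrightarrow Pr_iv$ | both sides give $m_iv$ |
| $m_i'v\leftrightarrow Qr_iv$ | both sides give $m_i'v$ |
| $Wr_ia^jb^{e-j}v\leftrightarrow Wr_ia^{j-1}b^{e-j+1}u_i^ev$, for $j\ge1$ | both sides give $m_i'u_i^{ej}v$ |
| $Qr_iv\leftrightarrow Wr_ib^ev$ | both sides give $m_i'v$ |
| $Pr_iv\leftrightarrow Wr_ia^ev$ | the old step $m_iv\leftrightarrow m_i'u_i^{e^2}v$ |

So a sequence of new steps between old words never leaves the domain of $\pi$. Its image is a sequence of old steps and equalities with the same endpoints. $\blacksquare$

Now take the system (3) for a three-counter machine with $E=2^{2^\ell}$. We make it an $E$-system by introducing abbreviations. Add states $\sigma,\tau$ with the rules

$$\sigma\leftrightarrow p_0u^E,\qquad\tau\leftrightarrow p_*u^E,$$

and replace each zero-test rule by $o\leftrightarrow p\bar x_i^E$ and $o\leftrightarrow q'\bar x_i^E$, with its own new state $o$.

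Every old step is one or two new steps. Substituting $p_0u^E$, $p_*u^E$ and $p\bar x_i^E$ for $\sigma$, $\tau$ and $o$ turns every new step into an old step or an equality. By Lemma 4, the machine accepts if and only if $\sigma\sim\tau$.

Apply Lemma 5 exactly $\ell$ times. This gives a $2$-system in which $\sigma\sim\tau$ still holds if and only if the machine accepts. If there were $h$ long rules at the start, there are never more than $h+2\ell$. So only $O(\ell(h+\ell))$ rules and variables are added in total.

The final system can be printed in logarithmic space. Index the new variables by their round. In each round, give the long rule that replaces rule $i$ the number $i$ again, and append the two extra long rules. Then $u_i$ never changes once rule $i$ exists, and (4) describes every rule of round $j$ explicitly in terms of $i$, $j$ and the original rules. The intermediate exponents are never written.

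All monomials in the rules of a $2$-system have degree at most $9$. Lemma 3 therefore gives an instance of $\mathrm{AlgMem}_K$, with $g=z(\sigma-\tau)$ and generators of degree at most $10$, that is positive exactly when the machine accepts. Therefore **$\mathrm{AlgMem}_K$ is EXPSPACE-hard**. This completes the proof of the theorem. $\blacksquare$

## 4. Two remarks

These remarks are not needed for the proof above.

**The number of generators.** After discarding linearly dependent generators, we have $s\le(d+1)^n\le d^{2n}$. Proposition 2 then gives certificates of degree at most $d^{(3n+1)n16^n}=d^{2^{O(n)}}$, over any field and independently of $s$. In the bound of [Kay, Corollary 3.4], the exponent depends on $s$.

**Dense encoding.** A dense encoding lists the coefficients of all monomials up to the degree of the polynomial. Both upper bounds hold unchanged for it. So does EXPSPACE-hardness, because our instances have bounded degree. PSPACE-hardness holds with dense generators, as long as $g$ is sparse.

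A remark in [Kay, Section 2.2] says that the results hold for all these encodings. However, the last proviso cannot be dropped. Let $K$ be finite and let the input be dense of length $N$, so there are at most $N$ monomials of degree at most $\deg g$. Discard constant generators and write $A_k$ for the degree-$k$ part of $A$. Cutting a product of homogeneous generators at the factor where its degree first exceeds $k/2$ gives

$$A_k=\sum_{\substack{i+\deg f_l+j=k\\ i,j\le k/2}}A_i\,f_l\,A_j\qquad(k\ge1).$$

Bases of all $A_k$ with $k\le\deg g$ can thus be found in $O(\log N)$ rounds of multiplications and rank computations of size $N^{O(1)}$. The fully dense homogeneous problem is therefore decidable in polylogarithmic space. By the space hierarchy theorem, it is not PSPACE-hard under logspace reductions.
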